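# A short barrier proof of the Allen–Kriventsov spiral theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allen and Kriventsov showed that a positive Alt–Caffarelli–Friedman limit does not force the interface between two phases to have a tangent plane. We prove their theorem, in all dimensions at once, by writing down the interface and one pair of barriers. Our interface is real analytic away from a single point.

## 1. The result

Let $u,\tilde u\ge 0$ be continuous subharmonic functions on $B_1\subset\mathbb R^n$ with $u\tilde u=0$ and $u(0)=\tilde u(0)=0$. By the theorem of Alt, Caffarelli and Friedman [3],
$$
\Phi(r)=\frac1{r^4}\int_{B_r}\frac{|\nabla u|^2}{|x|^{n-2}}\,dx\int_{B_r}\frac{|\nabla \tilde u|^2}{|x|^{n-2}}\,dx
$$
is finite and nondecreasing for $0<r<1$. We use this only to know that $\Phi(0+)$ exists.

Boundaries are taken relative to $B_1$. Suppose the lower and upper densities of a set $A$ at $0$ lie in $(0,1)$. Following [1], $\partial A$ has a *tangent* at $0$ if, for some unit vector $\nu$,
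$$
\lim_{r\to0}\ \frac1r\sup_{x\in\partial A\cap B_r}|x\cdot\nu|=0. \tag{1}
$$
It has an *approximate tangent* at $0$ if, for some unit vector $\nu$,
$$
\lim_{r\to0}\ \frac1{r^{n+1}}\int_{\partial A\cap B_r}|x\cdot\nu|^2\,d\mathcal H^{n-1}=0. \tag{2}
$$

Our example is a slowly twisted half-ball. For a constant $T\ge2$ and $0<r\le 1$, put
$$
t=T+\log\frac1r,\qquad e(r)=(\cos\log t,\ \sin\log t,\ 0,\dots,0).
$$
Define the continuous odd function $\ell(x)=x\cdot e(|x|)$, with $\ell(0)=0$, and let
$$
\Omega=\{x\in B_1:\ell(x)>0\},\qquad \Gamma=\{x\in B_1:\ell(x)=0\}.
$$

**Theorem.** *Let $n\ge2$, and let $T$ be sufficiently large, depending on $n$. There is a continuous subharmonic function $u$ on $B_1$, harmonic in $\{u>0\}=\Omega$, such that*
$$
\tfrac12\,\ell^+\le u\le 2\,\ell^+. \tag{3}
$$
*With $\tilde u(x)=u(-x)$, we have $u\tilde u=0$, and the following hold.*

* **(a)** *$\Phi(0+)>0$.*
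* **(b)** *$\partial\{u>0\}=\partial\{\tilde u>0\}=\Gamma$. In each annulus $B_1\setminus B_r$, the set $\Gamma$ is a real-analytic hypersurface diffeomorphic to $\{x_1=0\}\cap(B_1\setminus B_r)$.*
* **(c)** *$\Gamma$ has neither a tangent nor an approximate tangent at $0$.*
* **(d)** *There are no $\alpha,\beta>0$ and no choice of coordinates for which $u+\tilde u=\alpha x_1^++\beta x_1^-+o(|x|)$.*

By (b), the interface is connected in every annulus when $n\ge3$. When $n=2$ it is a single curve through the origin, from which an annulus cuts two arcs, exactly as in [1].

### Previous work

Allen and Kriventsov [1, Theorem 1.3] constructed a pair satisfying (a), (c) and (d). This showed that Lemma 12.9 of [6] is false in the generality stated there. They use two Schwarz–Christoffel maps to turn a planar interface through an angle $\theta$ at a cost $O(\theta^2)$. They then localize this operation, perform it infinitely often with $\sum\theta_j=\infty$ and $\sum\theta_j^2<\infty$, and pass to a limit in $H^1$. For $n\geq3$ they take a product with $\mathbb R^{n-2}$. Later work, such as [2, Example 2.5], quotes this construction, and I know of no other published proof.

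The principle that turning has only a quadratic cost is taken from [1]. It also appears in Warschawski's estimates for conformal maps of strips [9], and related square-Dini conditions occur in the boundary asymptotics of Kozlov and Maz'ya [8]. Badger, Engelstein and Toro [5] twisted a cone by the angle $\log\log(1/r)$ to obtain non-unique blow-ups in a different two-phase problem. Absorbing a Dini-integrable error into a barrier is a familiar device from proofs of Hopf's lemma; see the survey [4]. No result from these papers is used below.

### What is new

The main contribution is the proof. One computation of a Laplacian replaces the conformal maps, the localization, the induction, the compactness argument and the passage to higher dimensions. The tools are Perron's method, the Poincaré inequality on a hemisphere and the coarea formula.

The conclusion is also somewhat stronger. The interface is explicit, the function obeys the pointwise bounds (3), and the origin is the only singular point in every dimension. The product example in [1] spirals around a whole $(n-2)$-plane.

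## 2. Proof of the theorem

### Step 1. Construction of $u$

Write $x=r\omega$ with $|\omega|=1$, and let $\nabla_S$ and $\Delta_S$ be the gradient and Laplacian on the unit sphere. Since $r\partial_r=-\partial_t$, the polar form of the Laplacian gives, for $f=f(t,\omega)$,
$$
\Delta(rf)=r^{-1}Lf,\qquad\text{where}\quad L=\partial_t^2-n\,\partial_t+D,\quad D=\Delta_S+n-1 .
$$
Let $e^\perp=(-\sin\log t,\cos\log t,0,\dots,0)$, and put
$$
a=\omega\cdot e,\qquad b=\omega\cdot e^\perp .
$$
Then $\ell=ra$. We work in $\Omega$, where $0<a\le1$. All implied constants depend only on $n$.

We have $a_t=b/t$ and $b_t=-a/t$. So for a power of $t$ times a smooth function of $(a,b)$, each $t$-derivative gains a factor $1/t$. On the sphere, $Da=Db=0$, $|\nabla_Sa|^2=1-a^2$ and $\nabla_Sa\cdot\nabla_Sb=-ab$. Hence, for any smooth $k$,
$$
D(a^2)=2-(n+1)a^2,\qquad D\big(b\,k(a)\big)=b\,\big[(1-a^2)k''-(n+1)a\,k'\big]. \tag{4}
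$$

We choose $k$ so that the last bracket equals $n$. Namely, let
$$
k(0)=0,\qquad k'(a)=-n\int_0^\infty q\,d\sigma,\qquad q=(1+2a\sigma+\sigma^2)^{-(n+2)/2}.
$$
This function is smooth for $a>-1$. Direct differentiation shows that
$$
(1-a^2)\,\partial_aq-(n+1)a\,q=\partial_\sigma\big[(1+a\sigma)q\big].
$$
The right side has integral $-1$ over $(0,\infty)$, so indeed $D(b\,k(a))=nb$.

Now define
$$
f=a+\frac{b\,k(a)}t,\qquad g=4t^{-1/2}f+t^{-3/2}a^2 .
$$
The terms of order $1/t$ in $Lf$ cancel:
$$
Lf=-\frac{nb}t+\frac{nb}t+O(t^{-2})=O(t^{-2}). \tag{5}
$$
By the product rule,
$$
\begin{aligned}
L(4t^{-1/2}f)&=4t^{-1/2}Lf+(2n\,t^{-3/2}+3t^{-5/2})f-4t^{-3/2}f_t\\
&=2na\,t^{-3/2}+O(t^{-5/2}).
\end{aligned}
$$
Together with (4), this gives
$$
Lg=t^{-3/2}\big[\,2+2na-(n+1)a^2\,\big]+O(t^{-5/2}). \tag{6}
$$
The bracket in (6) is at least $2$, because $0<a\le1$. Since $t\ge T$, (5) and (6) show that $Lg>|Lf|$ throughout $\Omega$ when $T$ is large. Thus, in $\Omega$,
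$$
v=\tfrac34\,r(f+g)\ \text{ is subharmonic},\qquad w=\tfrac32\,r(f-g)\ \text{ is superharmonic}.
$$
Since $k(a)=O(a)$, we have $f\pm g=a\,(1+O(t^{-1/2}))$. For large $T$, both functions therefore lie between $\frac23a$ and $\frac43a$, and so
$$
\tfrac12\ell\le v\le \ell\le w\le2\ell\qquad\text{in }\Omega .
$$

Let $u$ be the supremum of all continuous subharmonic functions on $\Omega$ that lie below $w$. This family contains $v$. It is closed under maxima and, since $w$ is superharmonic, under harmonic replacement in balls. By Perron's method [7, §2.8], the supremum of a locally bounded-above family with these closure properties is harmonic. So $u$ is harmonic in $\Omega$, and $v\le u\le w$.

Extend $u$ by zero to $B_1$. Then (3) holds, and it makes $u$ continuous on $B_1$. The local sub-mean-value inequality holds in $\Omega$ by harmonicity, and at the zeros of $u$ because $u\ge0$. Hence $u$ is subharmonic. Finally, $u\tilde u=0$ because $\ell$ is odd.

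### Step 2. Proof of (a)

On each sphere $\partial B_\rho$, the function $u$ is continuous, smooth in an open hemisphere, and zero outside that hemisphere. The first Dirichlet eigenvalue of the hemisphere is $(n-1)/\rho^2$. Apply the corresponding Poincaré inequality to $(u-\varepsilon)^+$, let $\varepsilon\to0$, and use (3):
$$
\int_{\Omega\cap\partial B_\rho}|\nabla u|^2\ \ge\ \frac{n-1}{\rho^2}\int_{\partial B_\rho}u^2\ \ge\ \frac{n-1}{4\rho^2}\int_{\partial B_\rho}(\ell^+)^2\ =\ c\,\rho^{n-1},
$$
with $c=c(n)>0$. Multiplying by $\rho^{2-n}$ and integrating gives
$$
\int_{B_r}\frac{|\nabla u|^2}{|x|^{n-2}}\,dx\ge \frac{c\,r^2}2 .
$$
The same holds for $\tilde u$. Therefore $\Phi(r)\ge c^2/4$ for all $0<r<1$.

### Step 3. Proof of (b), (c) and (d)

Rotate each sphere $\partial B_r$ through the angle $\log t$ in the $x_1x_2$-plane, and fix the origin. This defines a homeomorphism of $B_1$ that is a real-analytic diffeomorphism away from $0$. It carries $\{x_1>0\}$, $\{x_1<0\}$ and $\{x_1=0\}$ onto $\Omega$, $-\Omega$ and $\Gamma$. This proves (b). It also shows that both phases have density $1/2$ at $0$.

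Fix any unit vector $\nu\in\mathbb R^n$. As $r\to0$, the vector $e(r)$ runs infinitely often around the unit circle of the $x_1x_2$-plane. So there are radii $r_j\to0$ with $e(r_j)\cdot\nu=0$, that is,
$$
r_j\nu\in\Gamma. \tag{7}
$$
At $r=2r_j$, the quantity in (1) is therefore at least $1/2$. So there is no tangent.

An expansion $u+\tilde u=\alpha(x\cdot\nu)^++\beta(x\cdot\nu)^-+o(|x|)$, evaluated at the points (7), would give $0=\alpha r_j+o(r_j)$. This is impossible for $\alpha>0$, which proves (d).

It remains to exclude (2). For $r_j/2\le\rho\le r_j$, the angle between $e(\rho)$ and $e(r_j)$ is at most $(\log2)/T\le1/2$. Hence $|e(\rho)\cdot\nu|\le1/2$. The slice $\Gamma\cap\partial B_\rho$ is the sphere of radius $\rho$ in the hyperplane orthogonal to $e(\rho)$. Thus
$$
\int_{\Gamma\cap\partial B_\rho}|x\cdot\nu|^2\,d\mathcal H^{n-2}
=c'\rho^n\big(1-(e(\rho)\cdot\nu)^2\big)\ge\tfrac34c'\rho^n,
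$$
where $c'=\mathcal H^{n-2}(S^{n-2})/(n-1)$, and $\mathcal H^0$ is counting measure. Since $|x|$ is $1$-Lipschitz, the coarea formula on $\Gamma$ gives
$$
\frac1{r_j^{n+1}}\int_{\Gamma\cap B_{r_j}}|x\cdot\nu|^2\,d\mathcal H^{n-1}
\ \ge\ \frac{3c'}{4r_j^{n+1}}\int_{r_j/2}^{r_j}\rho^n\,d\rho
\ =\ \frac{3c'(1-2^{-n-1})}{4(n+1)} .
$$
The right side is positive and independent of $j$, so (2) fails. This proves (c) and completes the proof. ∎

## 3. Remark: faster spirals

The same proof works with the angle $t^\gamma$ in place of $\log t$, for any $0<\gamma<1/2$. Put $p=\gamma t^{\gamma-1}$, so that $a_t=pb$ and $b_t=-pa$. Choose $0<\delta<1-2\gamma$ and set
$$
f=a+p\,b\,k(a),\qquad g=\tfrac2\delta\,t^{-\delta}f+t^{-1-\delta}a^2 .
$$
As $t\to\infty$, formulas (5) and (6) become
$$
Lf=O(p^2)=o(t^{-1-\delta}),\qquad Lg=t^{-1-\delta}\big[\,2+2na-(n+1)a^2+o(1)\,\big].
$$
Also $f\pm g=a(1+o(1))$, and the angle changes by $o(1)$ across a dyadic annulus. The rest of the argument is unchanged once $T$ is large, depending on $n$, $\gamma$ and $\delta$.

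Among positive powers, $\gamma<1/2$ is exactly the range in which $\int_0^1 r\,|e'(r)|^2\,dr<\infty$. This matches the square-integrability threshold conjectured in [1, §1.1].
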